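\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Vol}{\mathcal{V}}
\newcommand{\um}{\,\mu\mathrm{m}}

\begin{document}

\title{Shape-Independent Limits on Extra Dimensions\\ from Short-Range Tests of Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lower bound on the violation of the inverse-square law is derived for compact extra dimensions of arbitrary shape. For every smooth internal space, warped or not, and every position of the brane, the Kaluza--Klein correction exceeds an explicit Yukawa term at all distances. Its strength depends only on the number $n$ of extra dimensions. Its range is fixed by the internal volume and by one parameter that measures negative curvature and warping. That parameter vanishes for unwarped compactifications obeying the null energy condition, and the range is then within $6.5\%$ of the best possible for $n\le6$. The bound survives integration over the test bodies. A recast of the Washington torsion-balance limit gives $M_{\rm D}>4.2$~TeV for two extra dimensions of any such shape, compared with the $4.3$~TeV known for the square torus. We also show that a recently quoted tabletop limit of $6.6$~TeV does not apply to toroidal extra dimensions.
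\end{abstract}

\section{Introduction}\label{intro}

A volume is not a range.
In models with large extra dimensions \cite{ADD}, the fundamental Planck mass $M_{\rm D}$ is set by the volume of the internal space. A short-range gravity experiment limits something else, the strength $\alpha$ and range $\lambda$ of a new force. Every tabletop limit on $M_{\rm D}$ therefore needs a rule that connects the two.

Murata, Fujiie and Suzuki \cite{MFS} recently brought the available data into common parameter spaces. Their rule treats each apparatus as a pair of point masses and the extra dimensions as a power-law correction. For $n=2$ they find $M_{\rm D}>6.6$~TeV from the HUST torsion balance \cite{HUST}, to be compared with $11.2$~TeV from the LHC \cite{ATLAS}. The other rule in use assumes a square torus and keeps its lightest Kaluza--Klein (KK) level \cite{KS,AHN}. With the data of the University of Washington (UW) \cite{UW}, it gives a radius below $26\um$ for $n=2$ \cite{GG}, or $M_{\rm D}>4.3$~TeV.

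Neither rule covers a general internal space. Shape moduli change the spectrum at fixed volume \cite{Dienes}, and negative curvature can lift it far above the scale set by the volume \cite{Kaloper}. Weyl's law removes the shape dependence at distances much shorter than the size of the space \cite{GG}, but the best experiments do not operate there. General upper bounds on KK masses exist \cite{DT,DDMT}, but they do not give the couplings. A light mode produces no force if its wave function vanishes on the brane, as the two lightest massive levels of a disk do at its center.

In this paper we derive a rule that holds for every smooth compactification. Writing the internal volume as $(2\pi\Lambda)^n$, we show that the fractional KK correction to the potential obeys
\begin{equation}
\Delta(r)\ \ge\ \alpha_n\,e^{-r/\lambda}\qquad\text{for all } r>0,
\label{main}
\end{equation}
with
\begin{equation}
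\alpha_n=\frac{2n}{3}\,e^{1+n/2},\qquad
\frac1\lambda=\frac{1}{c_n\Lambda}+3\sqrt{1+\frac2n}\;\kappa,\qquad
c_n=\sqrt{\pi}\left(1+\frac n2\right)^{-\frac12-\frac1n}.
\label{constants}
\end{equation}
Here $\kappa$, defined in Eq.~\eqref{kappa}, measures negative curvature and warping. It is zero for unwarped tori, toroidal orbifolds, spheres and Calabi--Yau manifolds.

Our starting point is the known differential Harnack inequality for the heat equation \cite{LY,BQ,LX}. The new step is to combine it with the positivity of the KK couplings in order to remove the massless graviton. This bounds mass and coupling together. Positive spectral representations of fifth forces were advocated in Ref.~\cite{BM}. To our knowledge, no bound of the form \eqref{main} has been given for general compactifications.

Section~\ref{obs} fixes the observables, and Section~\ref{ed} specifies the models. Section~\ref{floor} derives the bound, including finite-size effects. Section~\ref{constraints} turns it into experimental limits, whose scope is discussed in Section~\ref{disc}. The experimental inputs are listed in Section~\ref{list}, and Section~\ref{concl} concludes.

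\section{Observables and Parametrization}\label{obs}

We set $\hbar=c=1$. As in Ref.~\cite{MFS}, departures from the Newtonian potential $V_{\rm N}$ and force $F_{\rm N}$ between point masses are described by
\begin{equation}
\Delta=\frac{V}{V_{\rm N}}-1,\qquad \delta=\frac{F}{F_{\rm N}}-1=\Delta-r\frac{d\Delta}{dr}.
\end{equation}
The Yukawa form is $\Delta=\alpha e^{-r/\lambda}$, and the power-law form is $\Delta=(\Lambda/r)^n$.

It is convenient to resolve potentials into Gaussians by means of
\begin{equation}
\frac{e^{-mr}}{r}=\int_0^\infty e^{-m^2t}\,g_t(r)\,dt,\qquad
g_t(r)=\frac{e^{-r^2/4t}}{\sqrt{4\pi}\;t^{3/2}} .
\label{gauss}
\end{equation}
A Yukawa term thus has the Gaussian weight $\alpha e^{-t/\lambda^2}$. We call $(\alpha,\lambda)$ a \emph{floor} of a model if the weight of its non-Newtonian potential is at least $\alpha e^{-t/\lambda^2}$ for every $t>0$. Since $g_t>0$ and $dg_t/dr<0$, a floor implies
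\begin{equation}
\Delta(r)\ge\alpha e^{-r/\lambda},\qquad
\delta(r)\ge\alpha\left(1+\frac r\lambda\right)e^{-r/\lambda}
\label{pointwise}
\end{equation}
at all distances. A floor remains a floor when $\alpha$ or $\lambda$ is lowered.

\section{Extra Dimensions of Arbitrary Shape}\label{ed}

Consider Einstein gravity in $4+n$ dimensions, linearized about
\begin{equation}
ds^2=e^{2A(y)}\left(\eta_{\mu\nu}dx^\mu dx^\nu+\bar g_{ab}\,dy^ady^b\right).
\end{equation}
The internal space is smooth, compact and connected. It may have a convex boundary, on which Neumann conditions are imposed. All geometric quantities refer to $\bar g$. Matter lives on a thin brane at an arbitrary point $y_0$, with no induced Einstein--Hilbert term, and units are chosen so that $A(y_0)=0$. With $f=(n+2)A$, we define
\begin{equation}
\Vol=\int e^{f}\,d{\rm vol}\equiv(2\pi\Lambda)^n,\qquad
M_{\rm Pl}^2=M_{\rm D}^{2+n}\Lambda^n ,
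\label{MD}
\end{equation}
where $M_{\rm Pl}=2.435\times10^{15}$~TeV. This is the relation between $\Lambda$ and $M_{\rm D}$ used in Ref.~\cite{MFS}. For a square torus, $\Lambda$ is the radius.

Whatever matter supports the background, the spin-2 modes obey \cite{Csaki,BE}
\begin{equation}
-L\psi_j=m_j^2\psi_j,\qquad L=\nabla^2+\nabla f\cdot\nabla .
\end{equation}
We normalize them with the measure $e^f d{\rm vol}$, so that $\psi_0=\Vol^{-1/2}$ is the massless graviton. The massive modes give \cite{KS,AHN}
\begin{equation}
\Delta(r)=\frac43\sum_{j\ge1}w_j\,e^{-m_jr},\qquad w_j=\Vol\,\psi_j(y_0)^2\ge0 ,
\label{tower}
\end{equation}
where $4/3$ comes from the polarization sum of a massive graviton. Massive scalars coupled to mass add attractive Yukawa terms, which only strengthen our bounds. We assume that there are no massless moduli and no repulsive bulk forces.

By Eq.~\eqref{gauss}, the Gaussian weight of the tower is $\frac43Z(t)$, with
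\begin{equation}
Z(t)=\sum_{j\ge1}w_je^{-m_j^2t}=\Vol\,p_t(y_0,y_0)-1 .
\label{Z}
\end{equation}
Here $p_t$ is the heat kernel of $L$, and the subtracted unit is the massless graviton.

Apart from $\Vol$, the geometry enters through one number. Choose $K,\sigma\ge0$ such that
\begin{equation}
R_{ab}-\nabla_a\nabla_bf\ge-K\bar g_{ab},\qquad|\nabla f|\le\sigma,
\qquad\text{and set}\qquad
\kappa=\frac{\sqrt{nK}+\sigma}{2}.
\label{kappa}
\end{equation}
Such constants always exist on a smooth compact space. Three cases are of particular interest:
\begin{itemize}
\item[--] The null energy condition allows the choice $K=\sigma^2/(n+2)$. This is Eq.~(2.21) of Ref.~\cite{DT} at zero cosmological constant. Then $\kappa\le\sigma$.
\item[--] Without warping, the same condition gives $R_{ab}\ge0$ and $\kappa=0$.
\item[--] An unwarped hyperbolic space of curvature radius $\ell$ has $\kappa=\sqrt{n(n-1)}/(2\ell)$.
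\end{itemize}

\section{Properties of the Yukawa Floor}\label{floor}

Throughout this section $\nu=n/2$, and
\begin{equation}
b(t)=\left(\sqrt{\nu/t}+\kappa\right)^2,\qquad
E(t)=\frac{\Vol}{(4\pi t)^{\nu}}\,e^{-4\kappa\sqrt{\nu t}-\kappa^2t}.
\label{bE}
\end{equation}
These functions satisfy $E'=-bE$.

\subsection{Two Inequalities for the Mode Sum}

We first establish that, for all $t>0$,
\begin{equation}
-Z'(t)\le b(t)\,[1+Z(t)],\qquad 1+Z(t)\ge E(t).
\label{two}
\end{equation}
For $\kappa=0$ these are the inequalities of Li and Yau \cite{LY} and of Cheeger and Yau \cite{CY}. The general case follows from the estimate of Refs.~\cite{BQ,LX}. We repeat its short proof so that the warping and the boundary are visibly included.

Let $u$ be a smooth positive solution of $u_t=Lu$ for $t\ge0$. Put $h=\ln u$, so that $h_t=Lh+|\nabla h|^2$. Fix $N>n$ and let $k=K+\sigma^2/(N-n)$. The Cauchy--Schwarz inequality gives
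\begin{equation}
|\nabla_a\nabla_bh|^2\ge\frac{(\nabla^2h)^2}{n}\ge\frac{(Lh)^2}{N}-\frac{(\nabla f\cdot\nabla h)^2}{N-n}.
\end{equation}
For the operator $\mathcal D=\partial_t-L-2\nabla h\cdot\nabla$, we have $\mathcal Dh_t=0$. Bochner's formula and Eq.~\eqref{kappa} give
\begin{align}
\mathcal D|\nabla h|^2&=-2|\nabla_a\nabla_bh|^2-2(R_{ab}-\nabla_a\nabla_bf)\nabla^ah\nabla^bh\nonumber\\
&\le-\frac2N(Lh)^2+2k|\nabla h|^2 .
\end{align}
Now define
\begin{equation}
W=|\nabla h|^2-\left(1+\tfrac23kt\right)h_t-\varphi,\qquad
\varphi=\frac{N}{2t}\left(1+kt+\tfrac13k^2t^2\right),
\end{equation}
and use $(Lh)^2\ge-2\eta Lh-\eta^2$ with $\eta=N(1+kt)/(2t)$. Because $2\eta^2/N-\varphi'=2\varphi/t$, we obtain
\begin{equation}
\mathcal DW\le-\frac2t|\nabla h|^2+\left(\frac2t+\frac{4k}{3}\right)h_t+\frac{2\varphi}{t}=-\frac2tW .
\end{equation}
Thus $\mathcal D(t^2W)\le0$, and $t^2W\to0$ as $t\to0$. On a convex boundary, the outward derivative of $W$ is $-2\,{\rm II}(\nabla h,\nabla h)\le0$, where ${\rm II}$ is the second fundamental form. The maximum principle therefore gives $W\le0$, and hence
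\begin{equation}
-h_t\le\frac{\varphi}{1+\frac23kt}\le\frac{N}{2t}+\frac{Nk}{4}.
\end{equation}
This holds for every $N>n$. Taking the infimum over $N$ at fixed $t$ yields
\begin{equation}
-h_t\le\left(\sqrt{\frac\nu t+\frac{nK}{4}}+\frac\sigma2\right)^2\le b(t).
\label{harnack}
\end{equation}

We apply this to $u=p_{t+\epsilon}(y_0,\cdot)$ and let $\epsilon\to0$. At $y=y_0$, the result is the first inequality in \eqref{two}. It says that $(1+Z)/E$ is non-decreasing. By the short-time asymptotics of the heat kernel, this ratio tends to $1$ as $t\to0$, or to $2$ if $y_0$ lies on the boundary. This proves the second inequality.

Quotients by a finite group of isometries preserving $f$ are covered as well, including branes at fixed points. Their heat kernel is a sum over images, each of which obeys Eq.~\eqref{harnack}, and the identity image alone supplies the short-time limit.

\subsection{Removing the Massless Graviton}

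The bound $Z\ge E-1$ becomes empty at large $t$, which governs the long-range force. The positivity of the $w_j$ closes this gap. Let $t_*$ be the solution of
\begin{equation}
E(t)-1=\frac{(\sqrt\nu+\kappa\sqrt t)^3}{\sqrt\nu}.
\label{tstar}
\end{equation}
It exists and is unique, because the left side falls from $+\infty$ to $-1$ and the right side is positive and non-decreasing.

\medskip\noindent\textbf{Theorem.}
\emph{For every $0<\tau\le t_*$, the pair $(\alpha,\lambda)$ defined by}
\begin{equation}
z=E(\tau)-1,\qquad
\frac1{\lambda^2}=b(\tau)\left(1+\frac1z\right),\qquad
\alpha=\frac43\,z\,e^{\tau/\lambda^2}
\label{family}
\end{equation}
\emph{is a floor of the tower \eqref{tower}. This remains true if $\Vol$ is replaced by a smaller positive value in Eq.~\eqref{bE}.}

\medskip\noindent\emph{Proof.}
On the interval where $E>1$, put $q=\ln(E-1)$ and $\beta=-q'=bE/(E-1)$. Differentiation gives
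\begin{equation}
q''=\frac{E\,|b'|}{(E-1)^2}\left[E-1-\frac{b^2}{|b'|}\right],\qquad
\frac{b^2}{|b'|}=\frac{(\sqrt\nu+\kappa\sqrt t)^3}{\sqrt\nu}.
\end{equation}
Hence $q$ is convex up to $t_*$ and concave beyond it, and $\beta$ takes its minimum at $t_*$. Since $\lambda^{-2}=\beta(\tau)$, the statement to be proved is
\begin{equation}
\ln Z(t)\ge q(\tau)-\beta(\tau)(t-\tau)\qquad\text{for all }t>0.
\label{tangent}
\end{equation}

For $t\le t_*$, we have $\ln Z\ge q$ by Eq.~\eqref{two}. The convex function $q$ lies above its tangent at $\tau$, which gives Eq.~\eqref{tangent}.

For $t\ge t_*$, we use that $Z$ is a sum of exponentials with non-negative coefficients. Then $\ln Z$ is convex, and $-Z'/Z$ is non-increasing. Combining both inequalities in \eqref{two} at $t_*$,
\begin{equation}
-\frac{Z'(t)}{Z(t)}\le-\frac{Z'(t_*)}{Z(t_*)}\le b(t_*)\left(1+\frac1{Z(t_*)}\right)\le\beta(t_*)\le\beta(\tau).
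\end{equation}
Equation~\eqref{tangent} holds at $t_*$, and beyond $t_*$ its left side falls no faster than its right side. It therefore holds for all $t$.

Finally, we have used only the inequalities \eqref{two}, and they remain true when $\Vol$ is lowered in $E$. \hfill$\square$

\subsection{Closed Form}

To obtain Eqs.~\eqref{main} and \eqref{constants}, we take $\tau=t_*$. Then $z\ge\nu$ and $\tau b(\tau)\ge\nu$. Since $ze^{\nu/z}$ increases for $z\ge\nu$,
\begin{equation}
\alpha\ge\tfrac43\,z\,e^{\nu(1+1/z)}\ge\tfrac43\,\nu\,e^{\nu+1}=\alpha_n .
\end{equation}

For the range, define $s_0$ by $\Vol(4\pi s_0^2)^{-\nu}=\nu+1$, which is equivalent to $s_0=\sqrt{\nu+1}\,c_n\Lambda$. Set $1/s=1/s_0+2\kappa/\sqrt\nu$ and $x=2\kappa s/\sqrt\nu=1-s/s_0$. Then $0\le x<1$, and
\begin{equation}
\ln\frac{E(s^2)}{\nu+1}=-2\nu\ln(1-x)-2\nu x-\frac{\nu x^2}{4}\ge0 .
\end{equation}
Because $\beta$ is smallest at $t_*$,
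\begin{equation}
\frac1\lambda\le\sqrt{\beta(s^2)}\le\sqrt{1+\frac1\nu}\left(\frac{\sqrt\nu}{s}+\kappa\right)
=\frac1{c_n\Lambda}+3\sqrt{1+\frac2n}\;\kappa .
\end{equation}
The pair \eqref{constants} is therefore a floor, and Eq.~\eqref{main} follows from Eq.~\eqref{pointwise}.

\subsection{Finite-Size Effects}\label{finite}

Let $S$ be a signal that is linear in the pair potential, measured between bodies separated by a gap. Let $\rho(t)$ be its response to the pair potential $-G_{\rm N}m_1m_2\,g_t(r)$. Then
\begin{equation}
S_{\rm KK}-S_{\rm Yukawa}=\int_0^\infty\left[\tfrac43Z(t)-\alpha e^{-t/\lambda^2}\right]\rho(t)\,dt .
\label{signal}
\end{equation}
Whenever $\rho\ge0$, the tower produces at least the signal of its floor, with no point-mass approximation. This condition holds for the normal force between any two bodies on opposite sides of a plane, since every pair of mass elements pulls in the same sense.

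It also holds for each torque harmonic between coaxial disks carrying the same pattern. Let their densities be $P(\mathbf x)h_1(\zeta)$ and $P(\mathbf x)h_2(\zeta)$, where $\zeta$ is the height and $h_1,h_2\ge0$. Expand the planar Fourier transform of the pattern as $\hat P(k,\theta)=\sum_l\hat P_l(k)e^{il\theta}$. The Gaussian factorizes into vertical and horizontal parts. By Parseval's formula, the interaction energy at relative angle $\phi$ is
\begin{equation}
U=-\frac{G_{\rm N}H(t)}{\sqrt{\pi t}}\sum_{l=-\infty}^{\infty}\cos l\phi\int_0^\infty e^{-tk^2}|\hat P_l(k)|^2\,k\,dk,
\end{equation}
where $H(t)=\iint h_1(\zeta)h_2(\zeta')e^{-(\zeta-\zeta')^2/4t}\,d\zeta\,d\zeta'\ge0$. Every harmonic of the torque $-\partial U/\partial\phi$ has the same sign for all $t$. This is the nominal geometry of the UW experiment.

\subsection{Features of the Bound}

The floors \eqref{family} trace a curve in the $\alpha$--$\lambda$ plane with the following features:
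\begin{itemize}
\item[--] Feature~1: For $\kappa=0$ and $\lambda\ll\Lambda$, the curve approaches $\alpha=\frac43(2\pi e/n)^{n/2}(\Lambda/\lambda)^n$. This is the imprint of the higher-dimensional power law.
\item[--] Feature~2: For $\kappa=0$, the curve ends at $(\alpha_n,\,c_n\Lambda)$.
\item[--] Feature~3: This end point is nearly optimal. Take a flat ball with the brane at its center. The lightest massive mode that couples has range $\tilde c_n\Lambda$, with $\tilde c_n=2\pi/(\omega_n^{1/n}j_{\nu,1})$. Here $\omega_n$ is the volume of the unit ball and $j_{\nu,1}$ is the first positive zero of $J_\nu$. No universal floor can have a longer range, and Table~\ref{tab} shows that $\tilde c_n/c_n\le1.065$ for $n\le6$. Among spaces without boundary, the hexagonal two-torus already has a range of only $0.931\Lambda$.
\item[--] Feature~4: For $\kappa>0$, the range at the end point tends to $1/\kappa$ as $\Vol\to\infty$, since $b\le\beta$ and $\beta(t)\to b(t)$ at fixed $t$. Some such cap is unavoidable. There are hyperbolic surfaces of arbitrarily large area whose longest range approaches $2\ell$ \cite{HM}, while our cap is $\sqrt2\,\ell$.
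\end{itemize}

\begin{table}[t]
\centering
\caption{Strength $\alpha_n$ and range coefficient $c_n$ of the floor, the largest conceivable coefficient $\tilde c_n$, and the recast UW limit for $\kappa=0$. The limits are rounded to two digits, like their inputs.}
\label{tab}
\medskip
\begin{tabular}{ccccc}
\toprule
$n$&$\alpha_n$&$c_n$&$\tilde c_n$&upper limit on $\Lambda$ ($\mu$m)\\
\midrule
1&2.99&0.965&1.000&31\\
2&9.85&0.886&0.925&27\\
3&24.4&0.826&0.867&29\\
4&53.6&0.778&0.821&31\\
5&110&0.737&0.782&33\\
6&218&0.703&0.749&34\\
\bottomrule
\end{tabular}
\end{table}

\section{Experimental Constraints}\label{constraints}

The inequalities above are exact within the models of Section~\ref{ed}. Converting them into limits requires one statistical assumption: if a Yukawa term is excluded, so is any model whose excess signal is at least as large in every measured channel. This is exact for a test that places a threshold on a non-negative combination of channels. It is not guaranteed for a fit with floating nuisance parameters, such as that of Ref.~\cite{UW}. The usual torus limits rest on the same assumption when they discard the higher KK levels. The numbers below are thus recasts of published 95\% confidence limits, and we have not refitted any data.

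\subsection{Yukawa Potential}

Let $(\alpha_x,\lambda_x)$ be an excluded point with $\alpha_x\le\alpha_n$. The range in Eq.~\eqref{constants} must then be shorter than $\lambda_x$, so that
\begin{equation}
\Lambda<\frac{\lambda_x}{c_n\left(1-3\sqrt{1+2/n}\;\kappa\lambda_x\right)},
\label{limit}
\end{equation}
provided the denominator is positive. We use the UW points $(8/3,\,30\um)$ for $n=1$ and $(8,\,24\um)$ for $n\ge2$; see Section~\ref{list}. The limits for $\kappa=0$ are given in Table~\ref{tab}. For two extra dimensions,
\begin{equation}
\Lambda<27\um,\qquad M_{\rm D}>4.2\ \text{TeV}.
\label{result}
\end{equation}
This applies to every unwarped smooth compactification obeying the null energy condition, to its finite quotients, and to every brane position. The limit for the square torus is $26\um$, so dropping all knowledge of the shape costs about $4\%$ in $\Lambda$ and $2\%$ in $M_{\rm D}$. Using only the point $(8/3,\,30\um)$ gives $\Lambda<34\um$ and $M_{\rm D}>3.7$~TeV.

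With warping, the null energy condition gives $\kappa=0.854\,\sigma$ for $n=2$. Equation~\eqref{limit} becomes
\begin{equation}
\Lambda<\frac{27\um}{1-(87\um)\,\sigma},\qquad \sigma^{-1}>87\um .
\end{equation}

The full family \eqref{family} goes further: \emph{any} excluded point with $\kappa\lambda_x<1$ bounds the volume, however large $\alpha_x$ is. Choose $z$ and $\tau>0$ such that
\begin{equation}
\sqrt{\frac\nu\tau}=\frac{1}{\lambda_x}\sqrt{\frac{z}{1+z}}-\kappa,\qquad
z\ge\frac{(\sqrt\nu+\kappa\sqrt\tau)^3}{\sqrt\nu},\qquad
\frac43\,z\,e^{\tau/\lambda_x^2}\ge\alpha_x .
\end{equation}
These conditions can be met for all sufficiently large $z$. Then
\begin{equation}
\Vol<(1+z)(4\pi\tau)^\nu\,e^{4\kappa\sqrt{\nu\tau}+\kappa^2\tau},
\label{volume}
\end{equation}
because otherwise the theorem, applied with the right side as the volume, makes $(\alpha_x,\lambda_x)$ a floor.

As an example, consider a hyperbolic surface with $\ell=50\um$ and take $\lambda_x=24\um$. The choice $z=5$ gives $\sqrt\tau=41.85\um$ and an area below $2.0\ \mathrm{mm}^2$. Since the area is $4\pi(g-1)\ell^2$, the genus $g$ is at most $64$.

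\subsection{Power-Law Potential}\label{power}

The power-law parametrization continues the short-distance behavior of the tower to all distances. Ref.~\cite{MFS} notes that the tower is exponentially suppressed at large $r$, but its conversion to $M_{\rm D}$ does not include this suppression. The effect is decisive for the HUST limit $\Lambda<11\um$, which was converted into $M_{\rm D}>6.6$~TeV.

A square torus with this $M_{\rm D}$ has radius $11\um$. With $X=r/\Lambda$, the two predictions for the force are
\begin{equation}
\delta_{\rm torus}=\frac43\sum_{\mathbf k\in\mathbb Z^2\setminus\{0\}}(1+|\mathbf k|X)\,e^{-|\mathbf k|X},\qquad
\delta_{\rm power}=\frac{3}{X^2}.
\end{equation}
The HUST gap is $210\um$, so every pair of mass elements has $X\ge210/11$. At this value,
\begin{equation}
\delta_{\rm torus}=5.5\times10^{-7},\qquad\delta_{\rm power}=8.2\times10^{-3}.
\end{equation}
The ratio only falls at larger separations, because $X^2(1+kX)e^{-kX}$ decreases for $kX>1+\sqrt3$.

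The torus force is thus more than four orders of magnitude below the power law throughout the apparatus. The value $11\um$ remains an estimate for models with a true power-law tail, such as that of Ref.~\cite{RS}. It does not give $M_{\rm D}>6.6$~TeV for the torus, and Eq.~\eqref{result} should be used in its place.

\section{Discussion}\label{disc}

A large volume can be hidden from short-range tests only in limited ways. Tuning shape moduli or placing the brane at nodes of the light modes gains a few percent in range over the limit for the square torus. Within the models of Section~\ref{ed}, a substantial gain requires negative curvature or warping on a scale comparable to or shorter than the tested one, and Eq.~\eqref{volume} quantifies the gain. Singular sources with unbounded $\kappa$, brane kinetic terms and repulsive forces lie outside our assumptions.

The improvement over earlier tabletop limits is in validity and generality. The value in Eq.~\eqref{result} is not numerically stronger than the limit for the square torus, and it could not be, since that torus is one of the spaces covered. The LHC limit of $11.2$~TeV \cite{ATLAS} is unaffected and remains the strongest laboratory limit for that model. It relies on graviton emission at collider energies, whereas ours uses only the static force. We do not address astrophysical limits.

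We have not determined the optimal floor. For flat tori, sharper inequalities are known in the language of lattice sums. The hexagonal torus minimizes $Z(t)$ at fixed area \cite{Mont}, and in any dimension the Gaussian energy bound of Ref.~\cite{CdC}, applied to the dual lattice, places $Z(t)$ above that of the ball. Whether the ball minimizes $Z(t)$ among all spaces with $\kappa=0$ is a question we leave open. By Feature~3, the answer can lengthen the guaranteed range by at most $4.4\%$ for $n=2$.

\section{List of Experiments}\label{list}

The UW experiment \cite{UW} used patterned platinum test bodies with 18-fold and 120-fold symmetry, at separations from $52\um$ to $3.0$~mm. Three torque harmonics were fitted with five constrained nuisance parameters. The authors limit the toroidal radius of a single extra dimension to $30\um$, which corresponds to $\alpha=8/3$ \cite{AHN}. Ref.~\cite{GG} quotes the same data as radii below $30$, $26$ and $24\um$ for square tori with $n=1$, $2$ and $3$. In the lightest-level convention $\alpha=8n/3$ described there, the last value is the point $(8,\,24\um)$. We take it from that reference at its stated precision.

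The HUST experiment \cite{HUST} used tungsten plates with a gap of $210\um$. Only this gap and the power-law estimate of Ref.~\cite{MFS} enter our analysis, in Section~\ref{power}.

\section{Conclusion}\label{concl}

We have shown that the KK gravitons of any smooth compactification strengthen gravity on the brane by at least an explicit Yukawa term, at every distance and for extended test bodies. This replaces the point-mass conversion between $\alpha$--$\lambda$ and $M_{\rm D}$ by an inequality that requires no knowledge of the KK spectrum. For two unwarped extra dimensions obeying the null energy condition, the floor has $\alpha=9.85$ and $\lambda=0.886\Lambda$, and the recast torsion-balance limit is $M_{\rm D}>4.2$~TeV for every shape. Future force measurements can be converted into shape-independent limits in the same way, through Eqs.~\eqref{limit} and \eqref{volume}.

\end{document}
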